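\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb,tikz,hyperref}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\arabic*)},ref=\arabic*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ipc}{\mathsf{IPC}}
\newcommand{\sfour}{\mathsf{S4}}
\newcommand{\Grz}{\mathsf{Grz}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\os}{\mathsf{OS4}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\dd}{\mathsf{dd}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\K}{\mathbb{K}}
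\newcommand{\Op}{\mathcal{O}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\sss}{\mathbf{s}}
\newcommand{\ttt}{\mathbf{t}}

\begin{document}

\title[Orthomodal companions of fundamental logic]{Failure of the Esakia and Blok--Esakia Theorems\\ for fundamental logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03B45; 03B20; 03G12; 06C15; 08B15}
\keywords{Fundamental logic; orthologic; G\"odel translation; modal companion; Blok--Esakia Theorem; undecidability}

\begin{abstract}
The G\"odel translation embeds fundamental logic into $\os$, the version of $\sfour$ based on orthologic. Holliday and Massas asked whether fundamental logic has a greatest orthomodal companion, and whether it satisfies an analogue of the Blok--Esakia Theorem. We answer both questions in the negative. Fundamental logic has continuum many maximal companions, and it is undecidable whether a finite set of axioms defines a companion. Moreover, no matter which extension of $\os$ takes the place of Grzegorczyk's logic, the Blok--Esakia map is not a bijection.
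\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of McKinsey and Tarski \cite{MT48}, the G\"odel translation has been the standard way of viewing intuitionistic logic $\ipc$ inside the modal logic $\sfour$. Two theorems describe how closely the two sides match. By Esakia's Theorem \cite{Esa79}, the translation of $\ipc$ into a normal extension of $\sfour$ is faithful exactly when the extension is contained in Grzegorczyk's logic $\Grz$. Thus, $\Grz$ is the greatest \emph{modal companion} of $\ipc$, and one can decide whether a finite set of axioms defines a companion. By the Blok--Esakia Theorem \cite{Blo76,Esa76}, adding translated axioms to $\Grz$ gives an isomorphism from the lattice of extensions of $\ipc$ onto the lattice of normal extensions of $\Grz$. We refer to \cite[Sec.~9.6]{CZ97} for proofs, and to \cite{WZ14} for generalizations to richer languages.

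Bezhanishvili and Carai showed that neither theorem survives the passage to one-variable fragments of predicate logics \cite{BC24a,BC24b}. The observation behind \cite{BC24a} is that the functor $\Op$, which takes a modal algebra to its algebra of open elements, may fail to commute with subalgebras. One can then have algebras $\B_1$ and $\B_2$ such that $\Op(\B_2)$ embeds into $\Op(\B_1)$, while $\B_2$ lies outside the variety generated by $\B_1$. This produces two modal logics that the translation cannot tell apart.

Instead of enriching the language, one can weaken the logic. Holliday's \emph{fundamental logic} $\F$ \cite{Hol23} retains only the introduction and elimination rules for $\wedge$, $\vee$, and $\neg$ in Fitch-style natural deduction. It is a common weakening of orthologic and of the implication-free fragment of $\ipc$. Holliday and Massas \cite{HM26} proved that the G\"odel translation embeds $\F$ faithfully into $\os$, which is obtained by adding an $\sfour$-modality to orthologic. In \cite[Sec.~6.2]{HM26} they left two questions open. The first is whether $\F$ has a greatest \emph{orthomodal companion}. The second is whether, if it does, the Blok--Esakia Theorem holds with this companion in the role of $\Grz$.

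We prove the following.
\begin{enumerate}
\item $\F$ has no greatest companion. The same is true of every extension of $\F$ that lacks a certain weak distributive law (Theorem~\ref{thm:no greatest}).
\item $\F$ has continuum many maximal companions (Theorem~\ref{thm:continuum}).
\item It is undecidable whether a finitely axiomatized extension of $\os$ is a companion of $\F$ (Theorem~\ref{thm:undecidable}).
\item There is no extension $\N$ of $\os$ for which adding translated axioms to $\N$ is a bijection from the extensions of $\F$ to those of $\N$ (Theorem~\ref{thm:no BE}).
\end{enumerate}
Item (1) answers the first question and refutes the hypothesis of the second. It leaves the possibility that some other companion could play the role of $\Grz$, and this is excluded by (4).

The proof of (4) adapts the idea of \cite[Sec.~6]{BC24a} described above. There the base logic is known, so the two algebras can be chosen by hand. Here $\N$ is arbitrary, and we use J\'onsson's Lemma to force suitable algebras into its variety. In (1) we follow \cite{BC24b} in looking for two companions whose join is not a companion. For (2) and (3) we show that the non-open elements of an $\os$-algebra can make an arbitrary sequence in an arbitrary complete lattice definable by a fixed sequence of formulas.

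Sections~\ref{sec:F} and~\ref{sec:OS4} present the two logics and their algebras, and Section~\ref{sec:translation} the translation between them. In Section~\ref{sec:frames} we develop a method for realizing a given algebra of $\F$ as an algebra of open elements. It is applied in Section~\ref{sec:Esakia} to prove (1), and in Section~\ref{sec:maximal} to prove (2) and (3). Section~\ref{sec:BE} contains the proof of (4).

\section{Fundamental logic}\label{sec:F}

Let $\mathcal L$ be the language with countably many propositional letters and the connectives $\bot,\top,\wedge,\vee,\neg$. A \emph{sequent} is an expression $\varphi\vdash\psi$, where $\varphi$ and $\psi$ are formulas. We write $\varphi\approx\psi$ for the two sequents $\varphi\vdash\psi$ and $\psi\vdash\varphi$.

\begin{definition}\label{def:F}
\emph{Fundamental logic} $\F$ is the least set of sequents that contains
\begin{gather*}
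\varphi\vdash\varphi,\qquad \bot\vdash\varphi,\qquad \varphi\vdash\top,\qquad
\varphi\vdash\neg\neg\varphi,\qquad \varphi\wedge\neg\varphi\vdash\bot,\\
\varphi_1\wedge\varphi_2\vdash\varphi_i,\qquad \varphi_i\vdash\varphi_1\vee\varphi_2\qquad(i=1,2)
\end{gather*}
and is closed under the rules
\[
\frac{\varphi\vdash\psi\quad\psi\vdash\chi}{\varphi\vdash\chi},\qquad
\frac{\varphi\vdash\psi\quad\varphi\vdash\chi}{\varphi\vdash\psi\wedge\chi},\qquad
\frac{\varphi\vdash\chi\quad\psi\vdash\chi}{\varphi\vee\psi\vdash\chi},\qquad
\frac{\varphi\vdash\psi}{\neg\psi\vdash\neg\varphi}.
\]
An \emph{extension of $\F$}, or a \emph{superfundamental logic}, is a set of sequents that contains $\F$ and is closed under these rules and substitution.
\end{definition}

The constants are only a convenience, since $\bot\approx p\wedge\neg p$ and $\top\approx\neg\bot$ are derivable. The algebras of $\F$ are the weakly pseudocomplemented lattices of \cite{Hol23}.

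\begin{definition}
A \emph{fundamental lattice} is a bounded lattice $\A$ with a unary operation $\neg$ such that, for all $a,b\in\A$,
\[
a\le\neg b\iff b\le\neg a,\qquad\text{and}\qquad a\wedge\neg a=0.
\]
An element $a$ is \emph{dense} if $\neg a=0$.
\end{definition}

\begin{remark}\label{rem:dense}
The first condition says that $\neg$ is order-reversing and $a\le\neg\neg a$, so fundamental lattices form a variety. They satisfy $\neg0=1$, $\neg1=0$, and $\neg(a\vee b)=\neg a\wedge\neg b$. It follows that the dense elements form an upset, and that they are exactly the elements of the form $a\vee\neg a$. If $a\ne0$, then $\neg a$ is not dense because $a\le\neg\neg a$.
\end{remark}

A sequent $\varphi\vdash\psi$ is \emph{valid} in $\A$ if $\varphi\le\psi$ under every valuation. We write $\Alg(\LL)$ for the variety of algebras validating $\LL$, $\Log(\K)$ for the set of sequents valid in a class $\K$, and $\Var(\K)$ for the variety generated by $\K$. By the usual Lindenbaum--Tarski argument, $\Alg$ and $\Log$ are mutually inverse order-reversing bijections between the lattice $\Lambda(\F)$ of extensions of $\F$ and the lattice of varieties of fundamental lattices.

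\begin{example}\label{ex:lattices}
\hfill\begin{enumerate}
\item For a bounded lattice $K$, let $K^\circ$ be obtained by adding a new bottom $0$ and setting $\neg0=1$ and $\neg a=0$ for $a\in K$. Then $K^\circ$ is a fundamental lattice. We put $\mathbf 3=\mathbf 2^\circ$, where $\mathbf 2$ is the two-element chain.
\item Let $\A_6$ and $\A_7$ be the lattices in Figure~\ref{fig}. In both, $\neg0=1$ and $\neg$ interchanges $a$ and $a'$. In $\A_7$ it also interchanges $b$ and $b'$. All remaining elements are sent to $0$. For nonzero $x,y$ we have $x\le\neg y$ iff $x$ and $y$ are interchanged by $\neg$. Thus, both are fundamental lattices.
\end{enumerate}
\end{example}

\begin{figure}[ht]
\begin{tikzpicture}[every node/.style={inner sep=2pt}]
\node (z) at (0,0) {$0$};
\node (b) at (-1.3,1) {$b$};
\node (c) at (-1.3,2) {$c$};
\node (a) at (0,1.5) {$a$};
\node (aa) at (1.3,1.5) {$a'$};
\node (o) at (0,3) {$1$};
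\draw (z)--(b)--(c)--(o) (z)--(a)--(o) (z)--(aa)--(o);
\node at (0,-0.7) {$\A_6$};
\node (Z) at (6,0) {$0$};
\node (A) at (4.2,1) {$a$};
\node (AA) at (5.4,1) {$a'$};
\node (M) at (4.8,2) {$m$};
\node (B) at (6.5,1.5) {$b$};
\node (BB) at (7.7,1.5) {$b'$};
\node (O) at (6,3) {$1$};
\draw (Z)--(A)--(M)--(O) (Z)--(AA)--(M) (Z)--(B)--(O) (Z)--(BB)--(O);
\node at (6,-0.7) {$\A_7$};
\end{tikzpicture}
\caption{The fundamental lattices $\A_6$ and $\A_7$.}\label{fig}
\end{figure}

\begin{definition}\label{def:dd}
For $i=1,2,3$ let $\tilde p_i=p_i\vee p\vee\neg p$, and put
\[
\delta_0=(\tilde p_1\wedge\tilde p_2)\vee(\tilde p_1\wedge\tilde p_3),\qquad
\delta_1=\tilde p_1\wedge(\tilde p_2\vee\tilde p_3).
\]
The \emph{dense distributive law} $\dd$ is the sequent $\delta_1\vdash\delta_0$.
\end{definition}

A fundamental lattice validates $\dd$ iff the interval $[d,1]$ is distributive for each dense $d$. Hence $\A_6$ validates $\dd$. If $K$ is not distributive, then $K^\circ$ refutes $\dd$, and so $\dd\notin\F$.

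The next fact is known from \cite{Hol23}. We include a short proof.

\begin{lemma}\label{lem:completion}
Every fundamental lattice embeds into a complete one.
\end{lemma}

\begin{proof}
For an ideal $I$ of $\A$, let $\neg I$ be the ideal $\{a: a\le\neg b\text{ for all }b\in I\}$. The condition $J\subseteq\neg I$ is symmetric in $I$ and $J$, and $I\cap\neg I=\{0\}$. Therefore, the ideals form a complete fundamental lattice. Since $\neg{\downarrow}a={\downarrow}\neg a$, the map $a\mapsto{\downarrow}a$ is an embedding.
\end{proof}

\section{$\os$}\label{sec:OS4}

An \emph{ortholattice} is a fundamental lattice whose negation is an involution. Two negations will often be present at once, so we write that of an ortholattice as $x^\perp$. Accordingly, $\mathcal L_\Box$ is the language with the connectives $\bot,\top,\wedge,\vee,(-)^\perp,\Box$.

\begin{definition}
The logic $\os$ is given by the axioms and rules of Definition~\ref{def:F}, with $(-)^\perp$ in place of $\neg$, together with the axioms
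\[
\varphi^{\perp\perp}\vdash\varphi,\quad \top\vdash\Box\top,\quad
\Box\varphi\wedge\Box\psi\vdash\Box(\varphi\wedge\psi),\quad
\Box\varphi\vdash\varphi,\quad \Box\varphi\vdash\Box\Box\varphi
\]
and the rule that infers $\Box\varphi\vdash\Box\psi$ from $\varphi\vdash\psi$. \emph{Extensions of $\os$} are required to be closed under all these rules and substitution.
\end{definition}

For an extension $\N$ of $\os$, we write $\Lambda(\N)$ for the lattice of extensions containing $\N$, and $\N+\Gamma$ for the least of them containing a set $\Gamma$ of sequents.

\begin{definition}
An \emph{$\os$-algebra} is an ortholattice $\B$ with an operation $\Box$ that preserves finite meets, including $1$, and satisfies $\Box\Box x=\Box x\le x$. An element $x$ is \emph{open} if $\Box x=x$. We let $\Op(\B)$ be the set of open elements, equipped with the operation $\neg a=\Box(a^\perp)$.
\end{definition}

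As before, $\Alg$ and $\Log$ match the extensions of $\os$ with the varieties of $\os$-algebras.

\begin{lemma}
If $\B$ is an $\os$-algebra, then $\Op(\B)$ is a bounded sublattice of $\B$ and a fundamental lattice.
\end{lemma}

\begin{proof}
Clearly $0$ is open, and so are finite meets of open elements. Let $a,b$ be open. Then $a\vee b=\Box a\vee\Box b\le\Box(a\vee b)$, so $a\vee b$ is open. Moreover, $a\le\neg b$ iff $a\le b^\perp$, which is symmetric in $a$ and $b$. Finally, $a\wedge\neg a\le a\wedge a^\perp=0$.
\end{proof}

\begin{remark}\label{rem:adjoint}
Conversely, let $H$ be a bounded sublattice of an ortholattice $B$, and suppose that below each $x\in B$ there is a greatest element $\Box x$ of $H$. Then $(B,\Box)$ is an $\os$-algebra whose set of open elements is $H$.
\end{remark}

\begin{notation}
Both for formulas and for elements, we put
\[
y-x=y\wedge x^\perp\qquad\text{and}\qquad y\Rightarrow x=\Box\big((y-x)^\perp\big)=\Box(y^\perp\vee x).
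\]
\end{notation}

Our ortholattices will come from the following standard construction \cite{Bir67,Gol74}. Let $\perp$ be a symmetric and irreflexive relation on a set $X$. For $S\subseteq X$, let $S^\perp=\{x: x\perp y\text{ for all }y\in S\}$, and call $S$ \emph{stable} if $S=S^{\perp\perp}$. The stable sets are the sets of the form $T^\perp$. They form a complete ortholattice with bounds $\varnothing$ and $X$, in which meets are intersections and $S\vee T=(S^\perp\cap T^\perp)^\perp$.

\section{The G\"odel translation}\label{sec:translation}

The translation $\mu$ from $\mathcal L$ to $\mathcal L_\Box$ commutes with $\bot,\top,\wedge,\vee$ and satisfies\footnote{Placing a further $\Box$ in front of conjunctions or disjunctions gives an $\os$-equivalent translation.}
\[
\mu(p)=\Box p,\qquad \mu(\neg\varphi)=\Box(\mu(\varphi)^\perp).
\]
A sequent is translated by translating both of its sides.

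\begin{lemma}\label{lem:translation}
The value of $\mu(\varphi)$ in $\B$ under a valuation $p\mapsto x_p$ equals the value of $\varphi$ in $\Op(\B)$ under $p\mapsto\Box x_p$. Consequently, $\Op(\B)$ validates a sequent iff $\B$ validates its translation.
\end{lemma}

\begin{proof}
The first claim is proved by induction on $\varphi$. The second follows because $\Box$ maps $\B$ onto $\Op(\B)$.
\end{proof}

\begin{definition}
Let $\LL\in\Lambda(\F)$ and $\M,\N\in\Lambda(\os)$.
\begin{enumerate}
\item $\rho\M$ is the set of $\mathcal L$-sequents whose translations belong to $\M$.
\item $\sigma_\N\LL=\N+\mu[\LL]$ and $\tau\LL=\os+\mu[\LL]$.
\item $\M$ is an \emph{orthomodal companion} of $\LL$, or simply a \emph{companion}, if $\rho\M=\LL$.
\end{enumerate}
\end{definition}

We call $\sigma_\N\colon\Lambda(\F)\to\Lambda(\N)$ the \emph{Blok--Esakia map over $\N$}.

\begin{proposition}\label{prop:rho}
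\hfill\begin{enumerate}
\item $\rho\Log(\K)=\Log\{\Op(\B):\B\in\K\}$ for each class $\K$ of $\os$-algebras. In particular, $\rho$ maps $\Lambda(\os)$ to $\Lambda(\F)$.
\item $\sigma_\N\rho\,\sigma_\N=\sigma_\N$.
\item Every companion of $\LL$ is contained in a maximal companion of $\LL$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1). Apply Lemma~\ref{lem:translation}.

(2). Both maps preserve inclusion. By their definitions, $\LL\subseteq\rho\sigma_\N\LL$, and $\sigma_\N\rho\M\subseteq\M$ for $\M\in\Lambda(\N)$. These give the two required inclusions.

(3). The rules are finitary, so the union of a nonempty chain of companions of $\LL$ is a companion of $\LL$. Now apply Zorn's Lemma.
\end{proof}

\section{Realizing fundamental lattices by open elements}\label{sec:frames}

We now construct $\os$-algebras $\B$ with a prescribed $\Op(\B)$. As in the lattice representations of \cite{Hol23}, a point carries a pair of lattice elements, one that it asserts and one that it denies. What matters for us is that only a few of the points are needed to recover the lattice. The others, and much of the orthogonality between them, can be chosen freely.

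Let $\A$ be a fundamental lattice. A \emph{label} is a pair $(c,d)$ of its elements such that $\neg c\le d$ and $c\nleq d$. Examples are $(a,\neg a)$ for $a\neq0$, and $(c,d)$ whenever $c$ is dense and $d<c$.

\begin{definition}\label{def:frame}
An \emph{$\A$-frame} is a set $X$, with a symmetric irreflexive relation $\perp$ and a label $(x^+,x^-)$ for each $x\in X$, such that:
\begin{enumerate}
\item If $x^+\le y^-$ or $y^+\le x^-$, then $x\perp y$. In this case we say that $x\perp y$ is \emph{forced}.
\item For each $a\ne0$ there is a point $\pp_a$ with label $(a,\neg a)$, and for each $a\ne1$ there is a point $\qq_a$ with label $(1,a)$.
\item If $x$ is one of the points $\pp_a$ or $\qq_a$, then $x\perp y$ holds only when it is forced.
\end{enumerate}
For $a\in\A$, let $e(a)=\{x\in X: x^+\le a\}$ and $f(a)=\{x\in X: a\le x^-\}$.
\end{definition}

Note that $x\perp x$ is never forced, since $x^+\nleq x^-$.

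\begin{lemma}\label{lem:frame}
Let $X$ be an $\A$-frame.
\begin{enumerate}
\item $e(a)^\perp=f(a)$ and $f(a)^\perp=e(a)$.
\item $e$ is a bounded lattice embedding of $\A$ into the lattice of stable sets.
\item Let $B$ be a subortholattice of the stable sets that contains $e[\A]$. Suppose each member of $B$ has the form $S^\perp$ for some $S$ such that $\bigwedge\{x^-:x\in S\}$ exists in $\A$. Then
\[
\Box(S^\perp)=e\Big(\bigwedge\{x^-:x\in S\}\Big)
\]
makes $B$ an $\os$-algebra $\B$, and $e\colon\A\to\Op(\B)$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Orthogonality between points of $e(a)$ and points of $f(a)$ is forced. This gives both right-to-left inclusions.

Let $x\in e(a)^\perp$. If $a=0$, then $x\in f(a)$. Otherwise $x\perp\pp_a$, so $a\le x^-$ or $x^+\le\neg a$. In the latter case $a\le\neg x^+\le x^-$. Thus, $x\in f(a)$.

Let $x\in f(a)^\perp$. If $a=1$, then $x\in e(a)$. Otherwise $x\perp\qq_a$, so $x^+\le a$ or $1\le x^-$. The latter contradicts $x^+\nleq x^-$. Thus, $x\in e(a)$.

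(2). By (1), each $e(a)$ is stable. Clearly $e(0)=\varnothing$, $e(1)=X$, and $e$ preserves meets. It preserves joins by (1), because $f(a\vee b)=f(a)\cap f(b)$. If $a\nleq b$, then $\pp_a\in e(a)\setminus e(b)$.

(3). By (1), we have $e(a)\subseteq S^\perp$ iff $S\subseteq f(a)$, that is, iff $a\le x^-$ for all $x\in S$. So the displayed set is the greatest member of $e[\A]$ contained in $S^\perp$, and Remark~\ref{rem:adjoint} applies.

To see that $e$ preserves $\neg$, it is enough to show that $e(a)\subseteq f(b)$ iff $a\le\neg b$. We may assume $a\ne0$. If $e(a)\subseteq f(b)$, then $\pp_a\in f(b)$, so $b\le\neg a$, and hence $a\le\neg b$. Conversely, if $a\le\neg b$ and $x^+\le a$, then $b\le\neg a\le\neg x^+\le x^-$.
\end{proof}

From now on we identify $a$ with $e(a)$. If $\A$ is complete, Lemma~\ref{lem:frame}(3) applies to the ortholattice of all stable sets. For $a,b\in\A$ and a stable set $Z$, we then have
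\begin{align}
b-a&=\{x: x^+\le b\text{ and }a\le x^-\},\label{eq:minus}\\
b\Rightarrow a&=\bigwedge\{x^-:x\in b-a\},\label{eq:imp}\\
\Box(a\vee Z)&=\bigwedge\{y^-: a\le y^-\text{ and }y\in Z^\perp\}.\label{eq:join}
\end{align}

The two extreme choices of labels work without completeness.

\begin{proposition}\label{prop:two}
For each fundamental lattice $\A$ there are $\os$-algebras $\B_0(\A)$ and $\B_1(\A)$, each having $\A$ as its algebra of open elements, such that for all $a,b\in\A$:
\begin{enumerate}
\item if $b\ne1$, then $b-a=b\wedge\neg a$ in $\B_0(\A)$;
\item if $b$ is dense and $a\le b$, then $b=a\vee(b-a)$ in $\B_1(\A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1). Let $X$ consist of the points $\pp_a$ and $\qq_a$, with only the forced orthogonality. If $b\ne1$, each point of $e(b)$ is some $\pp_c$ with $c\le b$. It lies in $f(a)$ iff $a\le\neg c$, that is, iff $c\le\neg a$. Therefore, $e(b)\cap f(a)=e(b\wedge\neg a)$. It follows that $e[\A]\cup f[\A]$ is closed under intersections, and so is a subortholattice of the stable sets.

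The proof of Lemma~\ref{lem:frame}(1) shows that $e(a)=\{\qq_a\}^\perp$ for $a\ne1$ and $f(a)=\{\pp_a\}^\perp$ for $a\ne0$. Also, $e(1)=f(0)=\varnothing^\perp$. Thus, Lemma~\ref{lem:frame}(3) yields the desired algebra.

(2). Let $X$ be the set of all labels, with only the forced orthogonality, and let $B=\{S^\perp: S\subseteq X\text{ is finite}\}$. Then $B$ contains $e[\A]$ and is closed under intersections. We show that it is closed under $(-)^\perp$.

Call $R=e(c)\cap f(d)$ a \emph{rectangle}. If $x\in R$, then $x^+\le c$ and $d\vee\neg c\le x^-$, because $\neg c\le\neg x^+\le x^-$. So if $R\neq\varnothing$, then $z=(c,d\vee\neg c)$ is a label belonging to $R$, and each point orthogonal to $z$ is orthogonal to all of $R$. That is, $R^\perp=\{z\}^\perp$. Now $\{y\}^\perp=e(y^-)\cup f(y^+)$ is a union of two rectangles, and rectangles are closed under finite intersections. Hence each $U\in B$ is a finite union of rectangles, and so $U^\perp\in B$. Lemma~\ref{lem:frame}(3) turns $B$ into an algebra $\B_1(\A)$.

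Let $b$ be dense and $a\le b$. The claim is clear if $a=b$, so let $a<b$. Then $z=(b,a)$ is a label, and $z\in b-a$. Take $y\in(a\vee(b-a))^\perp$. Then $a\le y^-$ and $y\perp z$, so $y^+\le a$ or $b\le y^-$. The first option gives $y^+\le y^-$, which is impossible. Therefore, $(a\vee(b-a))^\perp\subseteq f(b)$, and hence $b\le a\vee(b-a)$. The reverse inequality is obvious.
\end{proof}

\section{Failure of Esakia's Theorem for $\F$}\label{sec:Esakia}

We split the translation of $\dd$ into two sequents, neither of which has any effect on the fundamental fragment.

\begin{definition}
With $\delta_0,\delta_1$ as in Definition~\ref{def:dd}, let
\begin{align*}
\alpha_0&\colon\quad \mu(\delta_1)-\mu(\delta_0)\vdash\bot,\\
\alpha_1&\colon\quad \mu(\delta_1)\vdash\mu(\delta_0)\vee\big(\mu(\delta_1)-\mu(\delta_0)\big).
\end{align*}
\end{definition}

\begin{lemma}\label{lem:alpha}
For each $\LL\in\Lambda(\F)$, both $\tau\LL+\alpha_0$ and $\tau\LL+\alpha_1$ are companions of $\LL$.
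\end{lemma}

\begin{proof}
Let $\A\in\Alg(\LL)$, and let $a,b$ be the values of $\delta_0,\delta_1$ under a valuation in $\A$. Then $a\le b$, and both are dense because they lie above the value of $p\vee\neg p$. By Proposition~\ref{prop:two}(2) and Lemma~\ref{lem:translation}, $\B_1(\A)$ validates $\alpha_1$.

If $b\ne1$, then $b-a=b\wedge\neg a=0$ in $\B_0(\A)$. If $b=1$, then $\tilde p_1$ has value $1$, so $a=b$, and again $b-a=0$. Thus, $\B_0(\A)$ validates $\alpha_0$.

Both algebras validate $\tau\LL$ by Lemma~\ref{lem:translation}. Therefore, $\rho(\tau\LL+\alpha_i)$ is valid in each $\A\in\Alg(\LL)$, and so is contained in $\LL$. The other inclusion holds by definition.
\end{proof}

In particular, every superfundamental logic has a companion. The first question of Holliday and Massas is answered by the case $\LL=\F$ of the next theorem.

\begin{theorem}\label{thm:no greatest}
If $\LL\in\Lambda(\F)$ and $\dd\notin\LL$, then $\LL$ has no greatest companion. In particular, $\F$ has no greatest companion.
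\end{theorem}

\begin{proof}
By Lemma~\ref{lem:alpha}, a greatest companion would contain $\alpha_0$ and $\alpha_1$. It would then contain $\mu(\delta_1)\vdash\mu(\delta_0)$, and so $\dd\in\LL$.
\end{proof}

\begin{remark}
Some hypothesis on $\LL$ is needed. Suppose $\A=\Op(\B)$ is an ortholattice, and let $\B'$ consist of those $x\in\B$ with $a\le x\le(\neg a)^\perp$ for some $a\in\A$. Such an $a$ equals $\Box x$, since $a\le\Box x\le\neg\neg a=a$. By the De Morgan laws, $\B'$ is a subalgebra of $\B$, and $\Box$ is a homomorphism from $\B'$ onto the $\os$-algebra $(\A,\mathrm{id})$. It follows that every extension $\LL$ of orthologic has a greatest companion, namely $\tau\LL+(p\vdash\Box p)$.
\end{remark}

\section{Maximal companions and undecidability}\label{sec:maximal}

To obtain more companions we use unforced orthogonality. We fix one sequent outside $\F$, and build algebras in which every counterexample to it defines a prescribed sequence of open elements.

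\begin{definition}\label{def:terms}
Let
\[
\lambda=\mu(\neg p\vee\neg\neg p),\qquad
\eta=\lambda\vee\mu\big(\neg(q\vee(p\wedge\neg q))\big).
\]
Define formulas $\kappa_n$ for $n\ge0$, and $\gamma_n$ for $n\ge1$, by
\begin{align*}
\kappa_0&=\lambda, & \kappa_{2n+1}&=\Box\big(\kappa_{2n}\vee(\eta-\kappa_{2n})\big),\\
\kappa_{2n+2}&=\eta\wedge(\eta\Rightarrow\kappa_{2n+1}), & \gamma_n&=\Box\big(\lambda\vee(\kappa_{2n+1}-\kappa_{2n})\big).
\end{align*}
Let $\M_*$ be the extension of $\os$ by the two sequents
\[
\eta\wedge(\eta\Rightarrow\lambda)\vdash\lambda
\qquad\text{and}\qquad
\eta\wedge(\kappa_3\Rightarrow\kappa_2)\vdash\kappa_2.
\]
\end{definition}

When a valuation is fixed, we use the same symbol for a formula and its value.

\begin{lemma}\label{lem:collapse}
\hfill\begin{enumerate}
\item Under any valuation in an $\os$-algebra, all $\kappa_n$ and $\gamma_n$ are open and lie between $\lambda$ and $\eta$.
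\item No companion of $\F$ contains $\M_*+(\kappa_0\approx\kappa_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). This follows by induction, using that an open element below $x$ is below $\Box x$.

(2). Fix a valuation in an algebra of this logic. Since $\kappa_1=\lambda$, the first axiom of $\M_*$ and (1) give $\kappa_2=\lambda=\kappa_0$. Hence $\kappa_3=\kappa_1=\kappa_2$, so $\kappa_3\Rightarrow\kappa_2=1$. The second axiom now gives $\eta\le\lambda$. Therefore, the logic contains the translation of
\[
\neg(q\vee(p\wedge\neg q))\vdash\neg p\vee\neg\neg p.
\]
This sequent is not in $\F$. Indeed, under $p\mapsto a$ and $q\mapsto b$ in $\A_7$, its two sides have the values $b'$ and $m$.
\end{proof}

Until the end of Lemma~\ref{lem:coding}, fix a nontrivial complete fundamental lattice $\A$, a nontrivial complete lattice $G$, and a sequence $\bar g=(g_n)_{n\ge1}$ in $G$. Denote the bottom and top of $G$ by $k_0$ and $k_1$. Let $K$ be the complete lattice obtained by placing a chain $k_2<k_3<\dots<k_\omega$ above $G$. In the spirit of Day's doubling construction \cite{Day70}, we replace each dense element of $\A$ by a copy of $K$.

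\begin{definition}
For $a\in\A$, the \emph{fiber} over $a$ is $\{a\}\times K$ if $a$ is dense, and $\{(a,k_0)\}$ otherwise. Let $\A[G]$ be the union of the fibers, ordered by
\[
(a,k)\le(b,l)\iff a<b,\ \text{ or }\ a=b\text{ and }k\le l.
\]
Let $\neg(a,k)$ be the top of the fiber over $\neg a$, and let $\pi\colon\A[G]\to\A$ be the first projection. For dense $a$ and $n\le\omega$, write $a_n=(a,k_n)$.
\end{definition}

\begin{lemma}\label{lem:inflate}
\hfill\begin{enumerate}
\item $\A[G]$ is a complete fundamental lattice and $\pi$ is an onto homomorphism. An element $w$ is dense iff $\pi(w)$ is dense.
\item Let $\B$ be an $\os$-algebra with $\Op(\B)=\A[G]$. If $\lambda\ne\eta$ under a valuation in $\B$, then $\lambda=a_0$ and $a_\omega<\eta<1$ for some dense $a\in\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Let $S\subseteq\A[G]$ and $a=\bigvee\pi[S]$. The join of $S$ is the join, computed in the fiber over $a$, of those members of $S$ that lie in this fiber. Meets are described dually. So $\A[G]$ is complete, and $\pi$ preserves all joins and meets.

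We have $w\le\neg w'$ iff $\pi(w)\le\neg\pi(w')$, which is symmetric in $w$ and $w'$. Also, $\pi(\neg w)=\neg\pi(w)$. Since $\A$ is nontrivial, $0$ is not dense, so $\pi^{-1}(0)=\{0\}$. This yields both $w\wedge\neg w=0$ and the last claim.

(2). Let $u,v\in\A[G]$ be the values of $\Box p,\Box q$, and let $w=v\vee(u\wedge\neg v)$. Then $\lambda=\neg u\vee\neg\neg u$ and $\eta=\lambda\vee\neg w$. Since $\lambda\ne1$, both $u$ and $\neg u$ are nonzero. So is $w$, because $w=0$ implies $v=0$ and then $u=0$.

By Remark~\ref{rem:dense}, none of $\neg u$, $\neg\neg u$, $\neg w$ is dense, so each is the bottom of its fiber. The description of joins shows that $\lambda$ and $\eta$ are bottoms of fibers as well. They are dense and $\lambda<\eta$. Thus, $\lambda=a_0$ and $\eta=b_0$ for some dense $a<b$, and $a_\omega<b_0<b_\omega\le1$.
\end{proof}

\begin{definition}\label{def:coding frame}
Let $X$ consist of the points $\pp_w$ ($w\neq0$) and $\qq_w$ ($w\neq1$) for $w\in\A[G]$, together with the following new points for each dense $a\in\A$:
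\[
\begin{array}{lll}
\rr_{a,0} & \text{with label }(a_\omega,\,a_0), & \\[2pt]
\rr_{a,n} & \text{with label }(a_{2n+1},\,a_{2n}) & (n\ge1),\\[2pt]
\sss_{a,n} & \text{with label }(1,\,a_{2n+1}) & (n\ge0),\\[2pt]
\ttt_{a,n} & \text{with label }(1,\,(a,g_n)) & (n\ge1).
\end{array}
\]
Two points are orthogonal if this is forced, or if one is an $\rr$-point and the other an $\sss$-point, or if they are $\rr_{a,n}$ and $\ttt_{a,n}$ for the same $a$ and $n\ge1$.
\end{definition}

Each new point $x$ has $x^+$ dense and $x^-<x^+$, so these pairs are labels. The additional orthogonality only relates distinct new points. Hence $X$ is an $\A[G]$-frame. Let $\B(\A,G,\bar g)$ be the $\os$-algebra of all its stable sets. By Lemma~\ref{lem:frame}, its algebra of open elements is $\A[G]$.

\begin{lemma}\label{lem:coding}
The algebra $\B(\A,G,\bar g)$ validates $\M_*$. Moreover, under each valuation one of the following holds.
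\begin{enumerate}
\item $\lambda$, $\eta$, and all the $\kappa_n$ and $\gamma_n$ are equal.
\item There is a dense $a\in\A$ such that $\kappa_n=a_n$ for all $n\ge0$ and $\gamma_n=(a,g_n)$ for all $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a valuation. If $\lambda=\eta$, then (1) holds by Lemma~\ref{lem:collapse}(1), and both axioms of $\M_*$ are satisfied. Otherwise, Lemma~\ref{lem:inflate}(2) provides a dense $a$ with $\lambda=a_0$ and $a_\omega<\eta<1$.

If $x$ is a $\pp$-point, then $x^-$ is not dense. If $x$ is a $\qq$-, $\sss$-, or $\ttt$-point, then $x^+=1$. So by \eqref{eq:minus}, for $w$ dense and $w'\ne1$, the set $w'-w$ contains only $\rr$-points. Inspecting their labels, we find that
\begin{equation}\label{eq:r}
\rr_{a,n}\in\eta-a_m\ \text{ for }m\le2n,\qquad
a_{2n+1}-a_{2n}=\{\rr_{a,n}\}\ \text{ for }n\ge1.
\end{equation}

\emph{Step 1: $\eta\Rightarrow a_0=a_0$, $a_3\Rightarrow a_2=a_2$, and $\eta\Rightarrow a_{2n+1}=a_{2n+2}$.}
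We use \eqref{eq:imp} and \eqref{eq:r}. The first two meets are attained at $\rr_{a,0}$ and $\rr_{a,1}$. For the third, let $x\in\eta-a_{2n+1}$. Since $x$ is an $\rr$-point, $x^-\neq a_{2n+1}$. Therefore, $x^->a_{2n+1}$, and so $x^-\ge a_{2n+2}$. This bound is attained at $\rr_{a,n+1}$.

\emph{Step 2: $\Box(a_{2n}\vee(\eta-a_{2n}))=a_{2n+1}$.}
By \eqref{eq:join}, the left side is the meet of the elements $y^-$ such that $a_{2n}\le y^-$ and $y\in(\eta-a_{2n})^\perp$. One such $y$ is $\sss_{a,n}$, which is orthogonal to all $\rr$-points. It remains to show that $y^-\ge a_{2n+1}$ for every such $y$. By \eqref{eq:r}, $y\perp\rr_{a,n}$, which leaves four possibilities.
\begin{itemize}
\item $\rr_{a,n}^+\le y^-$. Then $y^-\ge a_{2n+1}$.
\item $y^+\le\rr_{a,n}^-$. Then $y^+\le a_{2n}\le y^-$, which is impossible.
\item $y=\sss_{b,m}$ for some $b,m$. Since $b_{2m+1}\ge a_{2n}$, either $b>a$, or $b=a$ and $m\ge n$. In both cases $y^-\ge a_{2n+1}$.
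\item $n\ge1$ and $y=\ttt_{a,n}$. Then $y^-\le a_1<a_{2n}$, which is impossible.
\end{itemize}

\emph{Step 3: $\Box(a_0\vee(a_{2n+1}-a_{2n}))=(a,g_n)$ for $n\ge1$.}
By \eqref{eq:join} and \eqref{eq:r}, the left side is the meet of the elements $y^-$ such that $a_0\le y^-$ and $y\perp\rr_{a,n}$. One such $y$ is $\ttt_{a,n}$. Since $(a,g_n)\le a_1$, it is enough to show that any such $y$ with $a_1\nleq y^-$ equals $\ttt_{a,n}$.

For this $y$ we have $a_0\le y^-<a_1$. So $y$ is a $\qq$-point, a $\ttt$-point, or $\rr_{a,0}$, and in each case $y^+\ge a_\omega$. Thus, neither $y^+\le a_{2n}$ nor $a_{2n+1}\le y^-$, which means that $y\perp\rr_{a,n}$ is not forced. As $y$ is not an $\sss$-point, $y=\ttt_{a,n}$.

By induction, Steps 1 and 2 give $\kappa_n=a_n$. Step 3 then gives $\gamma_n=(a,g_n)$. The first two equalities of Step 1 show that the axioms of $\M_*$ are satisfied.
\end{proof}

\begin{lemma}\label{lem:criterion}
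Let $\M\in\Lambda(\os)$. Suppose there are $G$ and $\bar g$ as above such that $\B(\A,G,\bar g)$ validates $\M$ for every nontrivial complete fundamental lattice $\A$. Then $\M$ is a companion of $\F$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:translation}, $\rho\M$ is valid in each $\A[G]$, and so in its homomorphic image $\A$. By Lemma~\ref{lem:completion}, it is valid in all fundamental lattices. Thus, $\rho\M=\F$.
\end{proof}

\begin{theorem}\label{thm:continuum}
$\F$ has exactly $2^{\aleph_0}$ maximal companions.
\end{theorem}

\begin{proof}
For a set $I$ of positive integers, let
\[
\M_I=\M_*+\{\gamma_n\approx\kappa_1:n\in I\}+\{\gamma_n\approx\kappa_0:n\ge1,\ n\notin I\}.
\]
Take $G=\{k_0,k_1\}$, and let $g_n=k_1$ iff $n\in I$. By Lemma~\ref{lem:coding}, each $\B(\A,G,\bar g)$ validates $\M_I$. So $\M_I$ is a companion of $\F$ by Lemma~\ref{lem:criterion}, and it is contained in a maximal one by Proposition~\ref{prop:rho}(3).

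If $I\ne J$, any logic containing both $\M_I$ and $\M_J$ contains $\kappa_0\approx\kappa_1$. By Lemma~\ref{lem:collapse}(2), it is not a companion of $\F$. Hence different sets give different maximal companions. The upper bound holds because the language is countable.
\end{proof}

To prove undecidability, we let $G$ vary and apply the following theorem of Herrmann, Tsukamoto, and Ziegler. Call a finite set $\Sigma(z_1,\dots,z_m)$ of equations in $\wedge$ and $\vee$ \emph{consistent} if it is satisfied in some modular lattice by elements $g_1,\dots,g_m$ that are not all equal.

\begin{theorem}\cite{HTZ16}\label{thm:HTZ}
It is undecidable whether a finite set of lattice equations is consistent.
\end{theorem}

\begin{theorem}\label{thm:undecidable}
It is undecidable whether, for a given finite set $\Gamma$ of sequents, $\os+\Gamma$ is a companion of $\F$.
\end{theorem}

\begin{proof}
Let $\Sigma(z_1,\dots,z_m)$ be a finite set of lattice equations, where $m\ge1$. Take letters $p_1,p_2,p_3$ different from $p,q$, and put $\theta_i=(\Box p_i\vee\kappa_0)\wedge\kappa_1$. Once $p$ and $q$ are evaluated, the possible values of $\theta_i$ are exactly the open elements of $[\kappa_0,\kappa_1]$. Let $\M_\Sigma$ be the extension of $\M_*$ by the equations $\Sigma(\gamma_1,\dots,\gamma_m)$ and
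\begin{gather*}
\kappa_0\approx\gamma_1\wedge\dots\wedge\gamma_m,\qquad
\kappa_1\approx\gamma_1\vee\dots\vee\gamma_m,\\
\theta_1\wedge(\theta_2\vee(\theta_1\wedge\theta_3))\approx(\theta_1\wedge\theta_2)\vee(\theta_1\wedge\theta_3).
\end{gather*}
This finite axiomatization is computable from $\Sigma$. By Theorem~\ref{thm:HTZ}, it suffices to show that $\M_\Sigma$ is a companion of $\F$ iff $\Sigma$ is consistent.

Suppose $g_1,\dots,g_m$ witness that $\Sigma$ is consistent. Let $G$ be the ideal lattice of the modular lattice they generate, and identify each $g_i$ with its principal ideal. A lattice and its ideal lattice satisfy the same identities. So $G$ is a nontrivial complete modular lattice, and its bounds are $g_1\wedge\dots\wedge g_m$ and $g_1\vee\dots\vee g_m$. Put $g_n=g_1$ for $n>m$, and consider a valuation in $\B(\A,G,\bar g)$. In case (1) of Lemma~\ref{lem:coding}, both sides of each new axiom equal $\lambda$. In case (2), the map $g\mapsto(a,g)$ is an isomorphism from $G$ onto the lattice of open elements of $[\kappa_0,\kappa_1]$, and it sends $g_i$ to $\gamma_i$. So the new axioms hold again. By Lemma~\ref{lem:criterion}, $\M_\Sigma$ is a companion of $\F$.

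Suppose $\Sigma$ is not consistent, and consider a valuation in an algebra of $\M_\Sigma$. The open elements of $[\kappa_0,\kappa_1]$ form a modular lattice in which $\gamma_1,\dots,\gamma_m$ satisfy $\Sigma$. Therefore, $\gamma_1=\dots=\gamma_m$, and so $\kappa_0=\kappa_1$. By Lemma~\ref{lem:collapse}(2), $\M_\Sigma$ is not a companion of $\F$.
\end{proof}

\section{Failure of Blok--Esakia for $\F$}\label{sec:BE}

Theorem~\ref{thm:continuum} leaves many candidates for the role of $\Grz$, and we now exclude all of them at once. We show that if the logic of $\A_6$ has a companion above $\N$, then the logic of $\mathbf 3$ has at least two.

Varieties of algebras with a lattice reduct are congruence-distributive. We may therefore use J\'onsson's Lemma in the following form \cite[Cor.~IV.6.10]{BS81}: if $\K$ is a finite set of finite fundamental lattices, then each subdirectly irreducible member of $\Var(\K)$ is a homomorphic image of a subalgebra of a member of $\K$.

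\begin{lemma}\label{lem:onto A6}
\hfill\begin{enumerate}
\item $\A_6$ is subdirectly irreducible.
\item If $\M$ is a companion of $\Log(\A_6)$, then there are $\B\in\Alg(\M)$ and an onto homomorphism $h\colon\Op(\B)\to\A_6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). The sublattices $\{0,a,a',b,1\}$ and $\{0,a,a',c,1\}$ are diamonds, and hence simple. Every two-element subset other than $\{b,c\}$ lies in one of them. A congruence that collapses such a subset therefore identifies $0$ and $1$. Thus, every congruence other than the identity identifies $b$ and $c$.

(2). By Proposition~\ref{prop:rho}(1), the algebras $\Op(\B)$ with $\B\in\Alg(\M)$ generate $\Var(\A_6)$. Hence so do their subdirectly irreducible quotients. By J\'onsson's Lemma, each of these quotients is isomorphic to $\A_6$ or has at most five elements. If the former never happens, then $\Var(\A_6)$ is generated by finitely many algebras with at most five elements. By (1) and J\'onsson's Lemma, $\A_6$ then has at most five elements, a contradiction.
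\end{proof}

We know nothing about the non-open elements of this $\B$. The next lemma produces subalgebras whose open elements can be computed regardless.

\begin{lemma}\label{lem:subalgebras}
Let $\B$ be an $\os$-algebra, $d\ne1$ a dense element of $\Op(\B)$, and $D$ the interval $[d,1]$ of $\Op(\B)$.
\begin{enumerate}
\item The sets
\[
\C_d=\{0,d,d^\perp,1\}\qquad\text{and}\qquad\B_d=\{x\in\B: d\le x\text{ or }x\le d^\perp\}
\]
are subalgebras of $\B$, with $\Op(\C_d)\cong\mathbf 3$ and $\Op(\B_d)\cong D^\circ$.
\item If $D$ is distributive, then $\Op(\B_d)$ embeds into a power of $\Op(\C_d)$, and both have the logic $\Log(\mathbf 3)$.
\item If $\B_d\in\Var(\C_d)$, then $D$ is complemented.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Both sets contain the bounds and are closed under $\wedge$ and $(-)^\perp$. If $d\le x$, then $d\le\Box x$. If $x\le d^\perp$, then $\Box x\le\neg d=0$. So both are subalgebras, and their sets of open elements are $\{0,d,1\}$ and $\{0\}\cup D$. The members of $D$ are dense, and they are nonzero because $\B$ is nontrivial. This gives the two isomorphisms.

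(2). Since $D$ is distributive and nontrivial, the bounded lattice homomorphisms $D\to\mathbf 2$ form a nonempty family that separates points. They extend to homomorphisms $D^\circ\to\mathbf 3$ that separate the points of $D^\circ$. So $D^\circ$ embeds into a power of $\mathbf 3$. It also contains $\mathbf 3$ as a subalgebra, and hence the two have the same logic.

(3). Consider the following condition on an $\os$-algebra: if $x\le y$ are open and $x$ is dense, then
\[
y\wedge(y\Rightarrow x)=x\qquad\text{and}\qquad y\vee(y\Rightarrow x)=1.
\]
It is equational, since such pairs $x,y$ are exactly the values of $\mu(p\vee\neg p)$ and $\mu(p\vee\neg p\vee q)$. It holds in $\C_d$, where either $x=y$ and $y\Rightarrow x=1$, or $y=1$ and $y\Rightarrow x=x$. So it holds in $\B_d$. Taking $x=d$, we see that each $y\in D$ has the complement $y\Rightarrow d$ in $D$.
\end{proof}

\begin{remark}
Suppose $D$ is distributive but not complemented. Since $\Op$ preserves products, $\Op(\B_d)$ embeds into $\Op(\C_d^J)$ for some set $J$, and yet $\B_d\notin\Var(\C_d^J)$. This is the configuration found in \cite[Sec.~6]{BC24a} for monadic $\sfour$-algebras.
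\end{remark}

\begin{proposition}\label{prop:two companions}
Above every companion of $\Log(\A_6)$ there are two distinct companions of $\Log(\mathbf 3)$.
\end{proposition}

\begin{proof}
Let $\M$ be a companion of $\Log(\A_6)$, and take $\B$ and $h$ as in Lemma~\ref{lem:onto A6}(2). Choose $x\in\Op(\B)$ with $h(x)=b$, and put $d=x\vee\neg x$. Then $d$ is dense and $h(d)=b$, so $d\ne1$. Let $D$ be the interval $[d,1]$ of $\Op(\B)$.

Since $\dd\in\Log(\A_6)=\rho\M$, the algebra $\Op(\B)$ validates $\dd$, and so $D$ is distributive. By Lemma~\ref{lem:subalgebras}(2) and Proposition~\ref{prop:rho}(1), both $\Log(\B_d)$ and $\Log(\C_d)$ are companions of $\Log(\mathbf 3)$. They contain $\M$ because $\B_d$ and $\C_d$ are subalgebras of $\B$.

On the other hand, $h$ maps $D$ onto the chain $b<c<1$. Indeed, if $h(y)\ge b$, then $h(y\vee d)=h(y)$. This chain is not complemented, so neither is $D$. By Lemma~\ref{lem:subalgebras}(3), $\B_d\notin\Var(\C_d)$, and hence the two logics are distinct.
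\end{proof}

This settles the second question of Holliday and Massas for every choice of the base logic.

\begin{theorem}\label{thm:no BE}
Let $\N$ be an extension of $\os$. If $\sigma_\N\colon\Lambda(\F)\to\Lambda(\N)$ is one-to-one, then it is not onto. In particular, $\sigma_\N$ is never an isomorphism.
\end{theorem}

\begin{proof}
Suppose $\sigma_\N$ is a bijection. By Proposition~\ref{prop:rho}(2), its inverse is the restriction of $\rho$ to $\Lambda(\N)$. Thus, every superfundamental logic has exactly one companion in $\Lambda(\N)$. Applied to $\Log(\A_6)$ and $\Log(\mathbf 3)$, this contradicts Proposition~\ref{prop:two companions}.
\end{proof}

Our arguments leave the following questions unanswered.
\begin{itemize}
\item Theorem~\ref{thm:no BE} concerns the maps induced by the translation. Can $\Lambda(\F)$ be isomorphic to $\Lambda(\N)$, for some companion $\N$ of $\F$, by an unrelated map?
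\item By Lemma~\ref{lem:alpha}, $\sigma_\N$ is one-to-one when $\N=\os$. Is there a companion $\N$ of $\F$ for which it is onto?
\item Is some maximal companion of $\F$ finitely axiomatizable?
\item Which superfundamental logics have a greatest companion? All extensions of orthologic do, and by Theorem~\ref{thm:no greatest} every such logic contains $\dd$.
\end{itemize}

\end{document}
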